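# Exact Scaling of the Angular Correlation in Collision Cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** The angular correlation function of a collision cascade compares the directions of motion at two collision points. Its scaling exponent has been estimated from simulations as $\beta=\min(D_0,d/2)$, where $D_0$ is the self-similarity dimension and $d$ the dimension of space. Here the scaling law is proved for the linear cascade with a power cross section, in every dimension $d\ge2$. The exact exponent is $\beta=\min\{D_0,\,2,\,2(1-\kappa)D_0\}$, where $\kappa$ describes how densely collisions are recorded along a track. The plateau thus lies at $2$ rather than $d/2$. On the plateau the angular correlation is an explicit negative multiple of the Laplacian of the density correlation. Anticorrelation on the scale of the cascade is also proved whenever the tracks do not dominate.

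## I. Motivations

An energetic atom in a solid shares its energy with a branching family of recoils. For a potential $V(r)\sim r^{-1/m}$ in three dimensions this family is self-similar, with dimension $D_0=1/(2m)$. Its fractal geometry has been studied by analytical and Monte Carlo methods [1–4].

Kun and Bardos [5] went beyond the positions of the collisions. They attached to each collision the direction of the scattered particle and introduced an angular correlation function $C_a$, to be compared with the density correlation function $C$. From a data collapse for cascades of a few thousand points they obtained an exponent $\beta$ for the ratio $C_a/C$. They reported
$$\beta=D_0\quad(D_0\le d/2),\qquad \beta=d/2\quad(D_0>d/2), \tag{1}$$
and attributed the plateau to overlapping subcascades. They also found that $C_a$ turns negative at distances comparable to the size of the cascade. We know of no derivation of these observations.

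The closest analytical work is linear transport theory. It describes the mean deposited energy [6], positional correlations of the damage [7], and the mean distribution of momenta [8–11]. In that theory the anisotropy of the mean recoil flux is known to involve both the deposited momentum and the gradient of the deposited energy, with a change of dominance at $m=1/4$. The same competition enters below. The tagged particle that we use is a standard tool of fragmentation theory [12].

The new step is the solution of the two-point problem for the directions. We first define the model and find the mean direction field of a subcascade. We then join two such fields at a collision, using the fact that atoms of equal mass separate at a right angle. This gives the scaling law, the exact exponent, and a formula for the scaling function.

## II. Correlation Functions

**The cascade.** We consider atoms of equal mass in an infinite random medium of dimension $d\ge2$. The cross section for an energy transfer $T$ is proportional to $E^{-\mu}T^{-1-\mu}dT$. The models of Ref. [5] have $\mu=m$ for $d=3$ and $\mu=m/2$ for $d=2$. In a suitable length unit, collisions with $T/E\in dt$ occur at rate $E^{-a}\nu(dt)$ per unit path length, where
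$$\nu(dt)=t^{-1-\mu}dt\quad(t_0<t<1),\qquad a=2\mu=1/D_0 .$$
Here $t_0\ge0$ is an optional angular cutoff. We take $0<\mu<1$, and also allow $\mu=1$ if $t_0>0$.

After a collision of a particle with direction $\omega$, the projectile and the recoil have energies $(1-t)E$ and $tE$. Their directions are
$$e_1=\sqrt{1-t}\,\omega+\sqrt t\,e,\qquad e_2=\sqrt t\,\omega-\sqrt{1-t}\,e ,$$
where $e$ is a uniform unit vector orthogonal to $\omega$. Thus $e_1\cdot e_2=0$, and the two subcascades then evolve independently.

A finite set of points requires a recording rule. We record a collision if $t>\tau(E)$, where $\tau\ge t_0$ is positive and nonincreasing, with $\tau(E)=1$ for $E\le1$. Put
$$n(E)=\int_{\tau(E)}^1\nu(dt),\qquad q(E)=\int_{\tau(E)}^1\sqrt{1-t}\,\nu(dt).$$
We assume $n(E)\sim n_\infty E^\kappa$ with $n_\infty>0$ and $0\le\kappa<1$. Then $q/n$ has a positive limit, equal to $1$ if $\kappa>0$. Two rules are of particular interest:

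- **Angular cutoff:** $t_0>0$, and every collision with $E>1$ is recorded. Then $\kappa=0$.
- **Fixed threshold:** $t_0=0$, and every collision with $T>1$ is recorded. Then $\kappa=\mu$.

Each recorded point $r_i$ carries the direction $p_i$ of the scattered projectile. Let the cascade start at the origin with energy $E$, and let $N(E)$ be the mean number of points. Brackets denote averages. For a smooth radial function $\varphi$ with polynomially bounded derivatives, put
$$K(\varphi)=\Big\langle\sum_{i\ne j}\varphi\Big(\frac{r_i-r_j}{E^a}\Big)\Big\rangle,\qquad K_a(\varphi)=\Big\langle\sum_{i\ne j}p_i\cdot p_j\,\varphi\Big(\frac{r_i-r_j}{E^a}\Big)\Big\rangle .$$
Then $K/N$ and $K_a/N$ are the integrals of $C(r)$ and $C_a(r)$ against $\varphi(r/E^a)$. The function $\varphi$ plays the role of the bin in a simulation, and all scaling laws are meant in this averaged sense. The radius of gyration is given by $R^2=E^{2a}K(|x|^2)/N^2$.

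The ansatz of Ref. [5] is
$$C=r^{-\alpha}g(r/R),\qquad C_a=r^{-\alpha_a}f(r/R),\qquad \beta=\alpha_a-\alpha , \tag{2}$$
with the exponents fixed by the collapse of curves of different $R$.

**The tagged particle.** Along each line of descent, use the time $s$ whose increment is the path length divided by the $a$th power of the current energy. The energies then form a homogeneous fragmentation [12]. The process is well defined even for $t_0=0$, because $\int t\,\nu(dt)<\infty$.

At every collision, follow one outgoing particle, chosen with probability equal to its share $\eta$ of the energy. Whichever is chosen, it is deflected by $\arccos\sqrt\eta$ with a uniform azimuth. Write $Ee^{-\xi_s}$ for its energy, $\omega_s$ for its direction, and $E^aX_s$ for its position, so that
$$X_s=\int_0^se^{-a\xi_u}\omega_u\,du .$$
A sum over all particles present at time $s$ has the same mean as the tagged particle's contribution weighted by $e^{\xi_s}$ [12].

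The process $\xi$ is a subordinator with $\langle e^{-z\xi_s}\rangle=e^{-s\Phi(z)}$, where
$$\Phi(z)=\int\big[1-t^{1+z}-(1-t)^{1+z}\big]\nu(dt).$$
Its occupation measure $U(dy)=\int_0^\infty P(\xi_s\in dy)\,ds$ satisfies $\int e^{-zy}U(dy)=1/\Phi(z)$ for $z>0$.

We use two standard facts.

1. For $z>0$, the variable $\int_0^\infty e^{-z\xi_s}ds$ has moments of all orders [13]. Hence so does $\sup_s|X_s|$.
2. The renewal theorems [14] give $U[0,y]\sim y/\Phi'(0)$ and
$$\int h(w-y)\,U(dy)\to\frac1{\Phi'(0)}\int h(w')\,dw'\qquad(w\to\infty). \tag{3}$$
This holds if $h$ is continuous almost everywhere and $|h(w)|\le\mathrm{const}\,e^{-\epsilon|w|}$ for some $\epsilon>0$.

Let $Q(\omega)=\omega\omega^T-I/d$. Averaging over the azimuths gives
$$\langle\omega_s\mid\xi\rangle=e^{-\xi_s/2}\omega,\qquad \langle Q(\omega_s)\mid\xi\rangle=\Pi_s\,Q(\omega), \tag{4}$$
where $\Pi_s$ is the product of $(\eta d-1)/(d-1)$ over the collisions up to time $s$. The first identity expresses momentum conservation. The mean of $|\Pi_s|$ decays exponentially in $s$. For $z\ge0$,
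$$\langle e^{-z\xi_s}\Pi_s\rangle=e^{-s\Psi(z)},\qquad \Psi(z)=\frac{d\,\Phi(z+1)-\Phi(z)}{d-1}>\Phi(z).$$

**Three competing exponents.** Define
$$(\mathcal T_zh)(E)=\int e^{zy}h(Ee^{-y})\,U(dy),\qquad \tilde h(z)=\int_1^\infty h(v)\,v^{-z-1}dv .$$

**Lemma 1.** *Let $h$ be nondecreasing and zero on $(0,1]$, with $h(E)\sim h_\infty E^\theta\ln^jE$, $h_\infty>0$ and $j\ge0$. Then $\mathcal T_zh$ is nondecreasing, vanishes on $(0,1]$, and satisfies*
$$\mathcal T_zh\sim\begin{cases}h(E)/\Phi(\theta-z),&\theta>z,\\ h(E)\ln E\,/\,[(j+1)\Phi'(0)],&\theta=z,\\ E^z\,\tilde h(z)/\Phi'(0),&\theta<z.\end{cases}$$

*Proof.* The first case follows by dominated convergence, since $h(Ee^{-y})/h(E)\le\mathrm{const}\,e^{-\theta y}$ for large $E$. The second follows by integrating $(\ln E-y)^j$ over $[0,\ln E]$ and using $U[0,y]\sim y/\Phi'(0)$. The third is Eq. (3) applied to $e^{-zw}h(e^w)$. ∎

By the tagging rule and Eq. (4),
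$$N=\mathcal T_1n,\qquad \Big\langle\sum_ip_i\Big\rangle=A(E)\,\omega,\qquad A=\mathcal T_{1/2}\,q .$$
We also need $M=\mathcal T_{1-a}A$. By Eq. (9) below, this equals $E^{-a}\langle\sum_ip_i\cdot r_i\rangle$. Put
$$\sigma=\max\{\tfrac12,\ \kappa,\ 1-a\},\qquad c=\sigma+a-1\ge0,\qquad \chi=\Phi(\sigma-\tfrac12)\,\Phi(c). \tag{5}$$
Let $k+1$ be the number of entries that attain the maximum. Lemma 1 gives
$$N\sim N_\infty E,\qquad M\sim M_\infty E^\sigma\ln^kE,\qquad \frac AM\to\Phi(c),\qquad \frac nM\to\chi , \tag{6}$$
with positive constants $N_\infty$ and $M_\infty$. For large $E$ and all $v\le E$ it follows that
$$n(v),\ A(v),\ M(v)\le\mathrm{const}\,(v/E)^\sigma M(E). \tag{7}$$

We call $c=0$ the *gradient regime* and $\chi>0$ the *track regime*. The latter means $\kappa>\max(\frac12,1-a)$. The remaining case is the *momentum regime*.

**The mean direction field.** For a cascade with initial direction $\omega$, let
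$$J_E^\omega(\phi)=\Big\langle\sum_ip_i\,\phi(r_i/E^a)\Big\rangle .$$
Define a random pair $(X,\Omega)$ as follows. If $c>0$, it is $(X_s,\omega_s)$ under the probability measure $\Phi(c)e^{-c\xi_s}\,ds\,dP$. If $c=0$, then $X=X_\infty$ and $\Omega$ is an independent uniform unit vector. In both cases Eq. (4) gives
$$\langle\Omega\Omega^T\rangle=B(\omega):=I/d+b\,Q(\omega),\qquad b=\Phi(c)/\Psi(c)\in[0,1).$$

**Lemma 2.** *The field $J^\omega_E/M(E)$ is a sum of derivatives of order at most two of vector measures. As $E\to\infty$ these measures converge in total variation, with any polynomial weight. The limiting field is*
$$J^\omega(\phi)=\Phi(c)\,\omega\,\phi(0)+\langle\Omega\,(\Omega\cdot\nabla\phi)(X)\rangle . \tag{8}$$
*For large $E$ and $v\le E$, the weighted total variations belonging to $J_v^\omega$ are at most $\mathrm{const}\,(v/E)^\sigma M(E)$.*

*Proof.* The tagging rule gives
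$$J_E^\omega(\phi)=\Big\langle\int_0^\infty e^{\xi_s}q(Ee^{-\xi_s})\,\omega_s\,\phi(X_s)\,ds\Big\rangle .$$
Insert $\phi(X_s)=\phi(0)+\int_0^se^{-a\xi_u}\omega_u\cdot\nabla\phi(X_u)\,du$ and apply the Markov property at time $u$. This yields
$$J_E^\omega(\phi)=A(E)\,\omega\,\phi(0)+\Big\langle\int_0^\infty e^{(1-a)\xi_u}A(Ee^{-\xi_u})\,\omega_u\omega_u^T\,\nabla\phi(X_u)\,du\Big\rangle . \tag{9}$$
Repeat the step for $\nabla\phi$. With
$$\mathsf M(E,\omega)=\Big\langle\int_0^\infty e^{(1-a)\xi_u}A(Ee^{-\xi_u})\,\omega_u\omega_u^T\,du\Big\rangle ,$$
the result is
$$\begin{aligned}J_E^\omega(\phi)={}&A(E)\,\omega\,\phi(0)+\mathsf M(E,\omega)\nabla\phi(0)\\&+\Big\langle\int_0^\infty e^{(1-2a)\xi_u}\,\mathsf M(Ee^{-\xi_u},\omega_u)\,\nabla^2\phi(X_u)\,\omega_u\,du\Big\rangle .\end{aligned} \tag{10}$$
Here $\nabla^2\phi$ is the Hessian.

The matrix $\mathsf M$ is nonnegative and has trace $M$. By Eq. (4), its traceless part is
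$$Q(\omega)\Big\langle\int_0^\infty e^{(1-a)\xi_u}A(Ee^{-\xi_u})\,\Pi_u\,du\Big\rangle .$$
After division by $M(E)$, this integrand is bounded by $\mathrm{const}\,|\Pi_u|$ and tends to $\Phi(c)e^{-c\xi_u}\Pi_u$. Hence $\mathsf M/M\to B(\omega)$.

Now divide Eq. (10) by $M(E)$. The weight in its last term converges pointwise and is bounded by $\mathrm{const}\,e^{-(a+c)\xi_u}$. This bound remains integrable when multiplied by any power of $1+\sup_s|X_s|$. Dominated convergence gives the convergence of the measures, and Eq. (7) gives the bound for $J_v^\omega$.

If $c>0$, the same argument applied to Eq. (9) identifies the limit as Eq. (8). If $c=0$, then $B=I/d$, and the limit of Eq. (10) is
$$\frac1d\Big\langle\nabla\phi(0)+\int_0^\infty\nabla^2\phi(X_u)\,dX_u\Big\rangle=\frac1d\langle\nabla\phi(X_\infty)\rangle .$$
This is again Eq. (8). ∎

## III. Results and Discussion

Let $(X,\Omega)$ and $(X',\Omega')$ be independent, with orthogonal initial directions $e_1$ and $e_2$. Put
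$$Z_t=(1-t)^aX-t^aX' .$$
Define $Z_t^\infty$ in the same way from the end points $X_\infty$ and $X'_\infty$.

**Theorem 1 (scaling law).** *As $E\to\infty$, we have $K/N^2\to G$ and $K_a/M^2\to F$. Here $G$ is the probability measure*
$$G(\varphi)=2\int U(dy)\,e^{-y}\int\nu(dt)\,t(1-t)\,\langle\varphi(e^{-ay}Z_t^\infty)\rangle , \tag{11}$$
*and $F$ is the nonzero distribution*
$$\begin{aligned}F(\varphi)={}&F_0\,\varphi(0)+2\chi\int U(dy)\,e^{(1-2\sigma-a)y}\,\big\langle(e_1\cdot\Omega)\;\Omega\cdot(\nabla\varphi)(e^{-ay}X)\big\rangle\\&-2\int U(dy)\,e^{-(1+2c)y}\int\nu(dt)\,[t(1-t)]^{1+c}\,\big\langle(\Omega\cdot\Omega')\;\Omega^T(\nabla^2\varphi)(e^{-ay}Z_t)\,\Omega'\big\rangle .\end{aligned} \tag{12}$$
*The constant $F_0$ is positive if $c>0$ and zero if $c=0$. Consequently the ansatz (2) holds asymptotically, with $\alpha=d-D_0$ and*
$$\boxed{\ \beta=2(1-\sigma)D_0=\min\{D_0,\ 2,\ 2(1-\kappa)D_0\}.\ } \tag{13}$$
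*At a tie in Eq. (5), $C_a$ carries the additional factor $(\ln R)^{2k}$.*

*Proof.* Assign each pair of points to its last common collision. Either the two points lie in the two different subcascades of that collision, or one of them is the collision itself. Collisions at energy $v=Ee^{-y}$ occur with mean intensity $e^yU(dy)\nu(dt)$. Writing $\varphi_y(x)=\varphi(e^{-ay}x)$, we get
$$K_a(\varphi)=\int U(dy)\,e^y\,[H_v(\varphi_y)+L_v(\varphi_y)], \tag{14}$$
where
$$H_v(\varphi)=2\int\nu(dt)\,\big(J^{e_1}_{(1-t)v}\otimes J^{e_2}_{tv}\big)\big[\varphi((1-t)^ax-t^ax')\big],$$
$$L_v(\varphi)=2\int_{\tau(v)}^1\nu(dt)\;e_1\cdot J^{e_1}_{(1-t)v}\big[\varphi((1-t)^ax)\big].$$
In $H_v$ the two vector fields are contracted by the scalar product.

By axial symmetry, $J_v^{e}$ applied to a radial function is parallel to $e$. Since $e_1\cdot e_2=0$, pairs formed by the collision itself and a point of its recoil subcascade contribute nothing. They have been omitted from $L_v$.

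*The term $H_v$.* By the same symmetry, we may subtract $\varphi_y((1-t)^ax)$ from the test function without changing $H_v$. The difference, and its derivatives up to order two in each variable, are bounded by $e^{-ay}t^a$ times a fixed polynomial. By Lemma 2, the corresponding integrand of Eq. (14), divided by $M(E)^2$, is at most
$$\mathrm{const}\;e^{-(2\sigma+a-1)y}\,t^{\sigma+a}.$$
This is integrable against $U(dy)\nu(dt)$, because $2\sigma+a>1$ and $\sigma+a\ge1$.

We may therefore pass to the limit under the integrals, using $J^e_{uE}/M(E)\to u^\sigma J^e$ for fixed $u>0$. Insert Eq. (8) for both fields. Every term containing a point mass at the origin vanishes by orthogonality. The product of the two gradient terms is the second line of Eq. (12).

*The term $L_v$ when $\varphi(0)=0$.* Equation (7) and Lemma 2 bound the normalized integrand by $\mathrm{const}\,e^{-(2\sigma+a-1)y}$. If $\chi=0$, its limit is zero by Eq. (6). If $\chi>0$, then $\kappa>0$, and the measure $\nu/n(v)$ on $(\tau(v),1)$ concentrates at $t=0$. The limit is then $2\chi e^{(1-2\sigma)y}e_1\cdot J^{e_1}(\varphi_y)$, which gives the second term of Eq. (12).

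*The constant test function.* Since $H_v(1)=0$, we have $K_a(1)=\mathcal T_1h$ with
$$h(v)=2\int_{\tau(v)}^1A((1-t)v)\,\nu(dt).$$
This function is nondecreasing and asymptotic to a positive multiple of $n(v)A(v)$. By Lemma 1, $K_a(1)$ is asymptotic to a positive multiple of $E$, $E\ln^2E$ or $E^{2\kappa}$, according as $\kappa<\frac12$, $\kappa=\frac12$ or $\kappa>\frac12$. In each case this is a positive multiple of $A(E)^2$. So $F_0$ is a positive multiple of $\Phi(c)^2$, and Eq. (12) is proved.

*The density.* The mean density of a subcascade obeys the scalar form of Eq. (9):
$$N(v)\phi(0)+\Big\langle\int_0^\infty e^{(1-a)\xi_u}N(ve^{-\xi_u})\,\omega_u\cdot\nabla\phi(X_u)\,du\Big\rangle .$$
After division by $N(v)$, it converges to $\langle\phi(X_\infty)\rangle$. In the analogue of Eq. (14), divided by $N(E)^2$, pairs from different subcascades have an integrand bounded by $\mathrm{const}\,e^{-y}t(1-t)$. They give Eq. (11). The other pairs contribute $O(E^{1+\kappa}\ln E)=o(N^2)$.

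We have $G(1)=1$, because $\Phi(1)=2\int t(1-t)\nu(dt)$. Also $\langle X_\infty\rangle=\omega/\Phi(a+\frac12)\ne0$, so $0<G(|x|^2)<\infty$. Thus $R$ is asymptotically proportional to $E^a$.

*The limit $F$ is nonzero.* Orthogonality of $e_1$ and $e_2$ gives
$$\langle(\Omega\cdot\Omega')^2\rangle=\operatorname{tr}B(e_1)B(e_2)=(1-b^2)/d .$$
For $c>0$, the Markov property and Eq. (4) give
$$\langle(e_1\cdot\Omega)(\Omega\cdot X)\rangle=\Big\langle\int_0^\infty e^{-(a+c)\xi_u}e_1^TB(\omega_u)\,\omega_u\,du\Big\rangle=\frac{1+(d-1)b}{d\,\Phi(a+c+\frac12)} .$$
Hence, in every regime,
$$F(|x|^2)=\frac4{d\,\Phi(1+2c)}\left\{\chi\,\frac{1+(d-1)b}{\Phi(a+c+\frac12)}-(1-b^2)\int[t(1-t)]^{1+c}\nu(dt)\right\}. \tag{15}$$
If $\chi=0$, this is strictly negative. If $\chi>0$, then $F(1)=F_0>0$. In both cases $F\ne0$.

*The exponents.* We have shown that
$$C\simeq N\,E^{-ad}\,G(r/E^a),\qquad C_a\simeq\frac{M^2}N\,E^{-ad}\,F(r/E^a). \tag{16}$$
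Equation (6) and $E\propto R^{D_0}$ give $\alpha=d-D_0$ and $\alpha_a=d-(2\sigma-1)D_0$. Their difference is Eq. (13). ∎

Equation (12) also yields information on the shape of the curves.

**Theorem 2 (anticorrelation and the plateau).**

*(i) Outside the track regime, there is a function $\varphi\ge0$, supported in a shell $0<x_1\le|x|\le x_2$, with $F(\varphi)<0$. So $C_a$ has a negative average at some distance of order $R$, for all large $E$.*

*(ii) In the gradient regime $F=-\Delta G/d^2$, that is,*
$$C_a(r)\simeq-\lambda^2\,\Delta C(r),\qquad \lambda=\frac{E^aM(E)}{d\,N(E)} . \tag{17}$$
*If $1-a>\max(\frac12,\kappa)$, then $\lambda$ tends to the microscopic length*
$$\lambda_\infty=\frac{\tilde q(1-a)}{d\;\Phi(\frac12-a)\;\tilde n(1)} .$$

*Proof.* We start with (ii). For $c=0$, the vectors $\Omega$ and $\Omega'$ are uniform and independent of each other and of $Z_t=Z_t^\infty$. For any matrix $S$,
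$$\langle(\Omega\cdot\Omega')\,\Omega^TS\,\Omega'\rangle=\operatorname{tr}S/d^2 .$$
Since $F_0=\chi=0$, Eq. (12) becomes $F(\varphi)=-G(\Delta\varphi)/d^2$. Equation (16) then gives Eq. (17). The value of $\lambda_\infty$ follows from Lemma 1 and $\tilde A(z)=\tilde q(z)/\Phi(z-\frac12)$.

For (i), obtain $\varphi_\delta\ge0$ from $|x|^2$ by smooth cutoffs at $|x|\sim\delta$ and $|x|\sim1/\delta$. The Hessians are uniformly bounded. As $\delta\to0$, they tend to $2I$ away from the origin and vanish at the origin.

If $c=0$, then $F(\varphi_\delta)\to-(2/d)\,G(\{x\ne0\})<0$.

If $c>0$, then $X\ne0$ almost surely. Indeed, the path $X_s$ has nonzero velocity almost everywhere, and so it spends zero time at the origin. Given $X\ne0$ and $X'$, the equation $Z_t=0$ has at most one solution $t$, and $\nu$ has no atoms. Therefore $F(\varphi_\delta)\to F(|x|^2)$, which is negative by Eq. (15). ∎

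The last limit also holds in the track regime, since $|\nabla\varphi_\delta|\le\mathrm{const}\,|x|$. There $F$ is therefore nonzero away from the origin whenever Eq. (15) is nonzero. For the fixed threshold, Eq. (15) is analytic in $\mu\in(\frac12,1)$ and negative near $\mu=\frac12$. It can vanish only at isolated values of $\mu$, for which we have proved only that $F$ has positive total weight.

A collapse exponent need not describe a pure power law at $r\ll R$. The next theorem examines this range when the total cross section is finite. The limit $E\to\infty$ is taken first, and then $r/R\to0$.

**Theorem 3 (short distances).** *Let $t_0>0$ and $D_0<d$.*

*(i) The density correlation satisfies $C(r)\propto r^{D_0-d}$. The correlation dimension is therefore $D_0$.*

*(ii) If $D_0>2$, then*
$$\frac{C_a(r)}{C(r)}\simeq\frac{(D_0-2)(d-D_0)\,\lambda_\infty^2}{r^2}. \tag{18}$$

*(iii) If $D_0<2$ and $d\ge3$, then $C_a/C=o(r^{-\beta})$.*

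*Proof.* Here $\kappa=0$, and the flight times are independent exponential variables $\ell_i$. If vectors $v_1,\dots,v_j$ span a $j$-dimensional volume $V$, then
$$\sup_z\Big\langle\Big|z+\sum_{i=1}^j\ell_iv_i\Big|^{-u}\Big\rangle\le\mathrm{const}\,V^{-u/j}\qquad(0<u<j). \tag{19}$$
Indeed, the projection on their span has density at most $\mathrm{const}/V$. Under that constraint the average is largest when the mass fills a ball about the origin.

(i) Apply Eq. (19) to the first $d$ flights of $X_\infty$, conditioning on everything except their durations. Then
$$V=\prod_{i=1}^{d-1}\eta_i^{a(d-i)}\sqrt{1-\eta_i}\;h_i .$$
Here $h_i$ is the length of the projection of the $i$th azimuth vector on the orthogonal complement of the earlier flights.

That complement has dimension at least one. So, given the earlier flights, $h_i^{-u/d}$ has a finite constant mean for $u<d$. The density of $\eta_i$ is at most $\mathrm{const}\cdot\eta_i$. Thus $\langle V^{-u/d}\rangle<\infty$ for any $u$ with $D_0<u<\min(d,2D_0)$. Since $\max(t,1-t)\ge\frac12$, the mean $\langle|Z_t^\infty|^{-u}\rangle$ is bounded uniformly in $t$.

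Take $\varphi$ of compact support and put $\delta=e^{-aw}$. Equation (11) becomes
$$\delta^{-D_0}G(\varphi(\cdot/\delta))=\int h(w-y)\,U(dy),\qquad h(w)=2e^w\int t(1-t)\,\langle\varphi(e^{aw}Z_t^\infty)\rangle\,\nu(dt).$$
The function $h$ is continuous and bounded by $\mathrm{const}\cdot\min(e^w,e^{(1-au)w})$, with $au>1$. By Eq. (3), the limit as $\delta\to0$ is
$$\frac{2D_0}{\Phi'(0)}\int t(1-t)\,\langle|Z_t^\infty|^{-D_0}\rangle\,\nu(dt)\;\int_0^\infty\varphi(r)\,r^{D_0-1}dr .$$
The coefficient is finite and positive, which proves (i).

(ii) Apply (i) to $\Delta\varphi$, and use Eq. (17) together with
$$\Delta r^{D_0-d}=-(D_0-2)(d-D_0)\,r^{D_0-d-2}.$$

(iii) Now $\sigma=\frac12$, $\chi=0$, $1+2c=2a$ and $\beta=D_0$. For $\varphi$ supported in a shell and $\delta=e^{-aw}$, Eq. (12) reads $F(\varphi(\cdot/\delta))=\int h(w-y)\,U(dy)$, where
$$h(w)=-2e^{2aw}\int[t(1-t)]^{1+c}\big\langle(\Omega\cdot\Omega')\,\Omega^T(\nabla^2\varphi)(e^{aw}Z_t)\,\Omega'\big\rangle\,\nu(dt).$$

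Under the law of $(X,\Omega)$, the path consists of a geometric number of flights. Their durations are independent and exponential, including that of the last flight. Each $\eta_i$ again has density at most $\mathrm{const}\cdot\eta_i$.

If both paths consist of one flight, then $\Omega\cdot\Omega'=0$. Otherwise $Z_t$ contains flights along $e_1$ and $e_2$, and a second flight of one of the paths. These three span a volume of at least
$$\mathrm{const}\,(1-t)^{2a}\eta^a\sqrt{1-\eta}\;h_1 ,$$
where $h_1$ is the projected length of the azimuth vector on the complement of $e_1$ and $e_2$. We used $t\ge t_0$.

Apply Eq. (19) with $j=3$ and $u$ slightly above $2$. The resulting power of $1-t$ is $a+\frac12-2au/3$, which exceeds $-1$ because $a\le2$. The other factors are also integrable. Hence
$$\int[t(1-t)]^{1+c}\,\big\langle|\Omega\cdot\Omega'|\,|Z_t|^{-u}\big\rangle\,\nu(dt)<\infty .$$
So $h$ decays exponentially in both directions, and Eq. (3) applies.

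For $z\ne0$,
$$\int e^{2aw}(\nabla^2\varphi)(e^{aw}z)\,dw=\nabla_z^2\int\varphi(e^{aw}z)\,dw=0 ,$$
since the last integral does not depend on $z$. Thus $\int h=0$ and $F(\varphi(\cdot/\delta))\to0$. By Eq. (16) this says $r^dC_a\to0$. Together with (i), it proves (iii). ∎

**Comparison with the simulations.** For the two models of Ref. [5], Eq. (13) gives the following exponents.

| Model | Ref. [5] | Angular cutoff | Fixed threshold |
|---|---|---|---|
| $d=3$, $m\ge1/2$ | $1/(2m)$ | $1/(2m)$ | $1/m-1$ |
| $d=3$, $1/3\le m\le1/2$ | $1/(2m)$ | $1/(2m)$ | $1/(2m)$ |
| $d=3$, $1/4\le m<1/3$ | $3/2$ | $1/(2m)$ | $1/(2m)$ |
| $d=3$, $m\le1/4$ | $3/2$ | $2$ | $2$ |
| $d=2$ | $1$ | $\min(1/m,2)$ | $\min(1/m,2)$ |

The branch $\beta=D_0$ of Eq. (1) is confirmed as a collapse exponent whenever $\kappa\le\frac12$, and it continues up to $D_0=2$. The plateau $d/2$ is not the asymptotic law for either model. For the angular cutoff, Theorem 3 also shows that the correlation dimension has no transition at $m=1/3$ in three dimensions, where one was proposed in Refs. [4,5].

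The true plateau comes from the gradient term. Lemma 2 shows that for $c=0$ the mean direction field is proportional to minus the density gradient, as in Fick's law. A pair correlation contains two such gradients, which gives $\beta=2$ in every dimension.

Small cascades can be far from these limits. At $m=1/4$ in three dimensions, the factor $\ln^2E$ changes the local exponent to $2-4/\ln E$ at leading order. This is about $1.5$ when $E$ is a few thousand times the threshold. The estimate suggests that the reported plateau is a finite-size effect, but it does not prove this.

Reference [5] does not specify its cutoffs, so our results concern its cross sections rather than its particular program. We work at fixed bombarding energy, without a surface, binding energy or electronic stopping. Unrecorded collisions with $t>t_0$ still deflect the particles. For $D_0>d$ the theorems hold for the linear model, although a real cascade would become too dense for that model.

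## IV. Conclusions

We have derived the scaling limit of the angular correlation function of a linear collision cascade. Its collapse exponent is $\beta=\min\{D_0,2,2(1-\kappa)D_0\}$. The three entries come from momentum conservation, from the density gradient, and from the points recorded along fast tracks. This replaces the numerical law $\min(D_0,d/2)$.

Outside the track regime, the directions are anticorrelated at some distance of the order of the radius of gyration. On the plateau, the whole angular correlation is determined by the density correlation through $C_a\simeq-\lambda^2\Delta C$. With an angular cutoff and $2<D_0<d$, this gives an inverse-square law with an explicit amplitude. With an angular cutoff, $D_0<2$ and $d\ge3$, the data collapse holds but the corresponding pure power has zero amplitude.

We have not determined the leading short-distance term in this last case. The uniqueness and location of the zero of $C_a$ also remain open.
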